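# Diffusion thresholds and the level of cooperation in spatial games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unequal mobility can organize competing strategies into spatial patterns, and such patterns are often credited with helping cooperators. Both effects are usually inferred from the Turing instability of an equilibrium, supplemented by simulations. We treat them analytically in the nonlinear mean-field model of the noisy spatial iterated prisoner's dilemma. We show that diffusion destabilizes uniform oscillations whenever the two diffusion coefficients differ, which lowers the critical ratio from its Turing value to the optimal value of one. Travelling waves exist for every ratio on an explicitly determined side of one. We then derive an exact relation between the gradients of a pattern and its population fractions. Patterns born at the Turing threshold favor cooperation when tit-for-tat replaces defectors faster than defectors replace unconditional cooperators, and harm it in the opposite case. Far from that threshold, we construct steady patterns that favor cooperation for all predation rates, and that bring the defector fraction arbitrarily close to zero on an explicit range of rates. Finally, we prove that the mean-field equations for diffusion by interchange admit no steady pattern at all.

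## 1. Introduction

Cooperation persists in many populations whose members would gain individually by defecting. The iterated prisoner's dilemma (IPD) is a standard setting for this problem [1]. Its simplest strategies are unconditional cooperation (ALLC), unconditional defection (ALLD) and tit-for-tat (TFT). When players make errors, these strategies can replace one another cyclically, and their fate then depends on how they move.

Unequal diffusion can destabilize a uniform equilibrium [2], and Vickers and collaborators brought this mechanism to game theory [3,4]. Mobility can allow TFT to invade defectors [5], and Turing patterns can sustain cooperation in public goods games [6]. Recent studies of such games find higher cooperation beyond a critical diffusion ratio, using linear or weakly nonlinear analysis and simulations [7,8]. Travelling waves are known in cyclic games with equal diffusion, provided the interaction is biased or the total density varies [9–11].

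Our starting point is the work of Champagne-Ruel, Zakaib-Bernier and Charbonneau [12], who derived a mean-field (MF) model from a cellular automaton for the noisy IPD. They showed that its equilibrium is Turing unstable when the ratio of the TFT and ALLC diffusion coefficients exceeds a number $d_m>1$. Their numerical solutions decay when this ratio is below one. Simulations of the automaton led them to conclude that patterns favor cooperation. This leaves open whether $d_m$ is the threshold of the nonlinear model, and how much cooperation a pattern can produce.

We address both questions for arbitrary predation rates. After computing averages along the uniform oscillations of the MF model (Section 2), we show that the threshold for instability and for the existence of patterns can be lowered from $d_m$ to one, and no further (Section 3). We then determine the effect of patterns on cooperation, which can be raised arbitrarily close to 100% (Section 4). Lastly, we examine the MF equations for the interchange rule used in the automaton (Section 5). No simulations are used. The patterns we construct are exact solutions, but we do not prove that they are stable.

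## 2. Mean-field model

### 2.1 A 3-species model with diffusion

Let $C$, $T$ and $D=1-C-T$ be the fractions of ALLC, TFT and ALLD. Given predation rates $\alpha,\beta,\gamma>0$, their growth rates are
$$f_C=\alpha T-\gamma D,\qquad f_T=\beta D-\alpha C,\qquad f_D=\gamma C-\beta T .$$
Writing $a=D_C$ and $b=D_T$ for the positive diffusion coefficients, the model of Ref. [12] is
$$\partial_tC=Cf_C+a\nabla^2C,\qquad \partial_tT=Tf_T+b\nabla^2T. \tag{1}$$
We abbreviate it as $\partial_tU=F(U)+\mathsf D\nabla^2U$, with $U=(C,T)$ and $\mathsf D=\mathrm{diag}(a,b)$. With $s=\alpha+\beta+\gamma$, the equilibrium is
$$(p_C,p_T,p_D)=(\beta,\gamma,\alpha)/s .$$
We also define
$$d=\frac ba,\qquad m=\frac{\beta\gamma}{s},\qquad n=\frac{\gamma(\alpha+\gamma)}{s},\qquad l=\frac{\beta(\alpha+\beta)}{s},$$
which satisfy $nl=m(m+\alpha)$ and $n-l=\gamma-\beta$. The Turing threshold of Ref. [12] is
$$d_m=\frac{\sqrt{\alpha+m}+\sqrt\alpha}{\sqrt{\alpha+m}-\sqrt\alpha}.$$

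By a *pattern* we mean a smooth, spatially nonconstant solution that is periodic in space, periodic or constant in time, and satisfies $C,T,D>0$. The last requirement matters, because Eq. (1) need not preserve $D\ge0$ when $a\neq b$. Multiplying $a$ and $b$ by a common factor only rescales space.

### 2.2 Averages along uniform oscillations

Without diffusion, the function
$$H=-p_C\log\frac C{p_C}-p_T\log\frac T{p_T}-p_D\log\frac D{p_D}$$
is conserved. It is strictly convex in $U$, vanishes at equilibrium and diverges at the boundary of the simplex. Each level $H=h>0$ is therefore a periodic orbit $U_h(t)$, of period $\tau(h)$. We write $\oint$ for the time integral over one period.

We compute such integrals through their Laplace transforms in $h$, as Rothe did for the Lotka–Volterra period [13]. In the coordinates $z_1=\log(C/D)$ and $z_2=\log(T/D)$,
$$H=\log(1+e^{z_1}+e^{z_2})-p_Cz_1-p_Tz_2+\text{const},$$
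and the flow is $\dot z_1=s\,\partial_2H$, $\dot z_2=-s\,\partial_1H$. Hence
$$s\,dh\,dt=dz_1dz_2=\frac{dC\,dT}{CTD}.$$
It follows that
$$\int_0^\infty e^{-\lambda h}\oint\varphi\,dt\,dh=L(\lambda)\,E[\varphi],\qquad L(\lambda)=\frac1{s\,\Gamma(\lambda)}\prod_i\frac{\Gamma(\lambda p_i)}{p_i^{\lambda p_i}}, \tag{2}$$
where $E$ is the mean under the Dirichlet distribution with parameters $(\lambda p_C,\lambda p_T,\lambda p_D)$. Its moments are
$$E[C^iT^jD^k]=\frac{(\lambda p_C)_i(\lambda p_T)_j(\lambda p_D)_k}{(\lambda)_{i+j+k}},\qquad (x)_k=\frac{\Gamma(x+k)}{\Gamma(x)} .$$
For $\lambda>1/p_D$, using $\gamma p_C=\beta p_T=m$ and $\alpha p_T=\gamma p_D$, we obtain
$$
\begin{gathered}
E[f_C^2]=\frac{\alpha n}{\lambda+1},\qquad E[f_T^2]=\frac{\alpha l}{\lambda+1},\qquad E[CT]=\frac{\lambda p_Cp_T}{\lambda+1},\\
E[Cf_D]=-E[Tf_D]=\frac m{\lambda+1},\qquad E\Big[\frac{Cf_C}D\Big]=\frac m{\lambda p_D-1},\\
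\alpha E\Big[\frac{CTf_D}D\Big]=\frac{m(\gamma-\beta)}{\lambda+1}\Big(1+\frac1{\lambda p_D-1}\Big).
\end{gathered}\tag{3}
$$

We also need two auxiliary bounds on the period (see Ref. [14] for the period function of such centers). We use Binet's formula, a standard tool for ratios of gamma functions [15]:
$$\log\Gamma(x)=(x-\tfrac12)\log x-x+\tfrac12\log2\pi+\int_0^\infty e^{-xt}\psi(t)\,\frac{dt}t .$$
Here $\psi(t)=(e^t-1)^{-1}-t^{-1}+\frac12$ increases from $0$ to $\frac12$, since $\psi'=t^{-2}-[2\sinh(t/2)]^{-2}>0$. Substitution in Eq. (2) gives
$$L(\lambda)=\frac{\tau_0}\lambda\exp\int_0^\infty e^{-\lambda t}g(t)\,dt,\qquad g(t)=\frac{\sum_i\psi(t/p_i)-\psi(t)}t,$$
with $\tau_0=2\pi/\sqrt{\alpha m}$. The function $g$ is bounded and continuous, and $g(t)\ge2\psi(t)/t$.

Since $L$ is the transform of $\tau$, expanding the exponential gives $\tau(0^+)=\tau_0$ and $\tau'=\tau_0\sum_{j\ge1}g^{*j}/j!$, where $*$ denotes convolution. In particular $\tau$ increases, so that $\tau(h)\le eL(1/h)/h$. As $L(\lambda)=O(\lambda^{-2})$ when $\lambda\to0$, we conclude that
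$$\tau'(h)\ge\frac{2\tau_0\psi(h)}h>0,\qquad \tau(h)=O(1+h). \tag{4}$$

Three integrals will appear below:
$$
\begin{aligned}
V(h)&=\int_0^he^{-t}\,\tau(h-t)\,dt,\\
W(h)&=\frac1{p_D}\int_0^he^{t/p_D}\,V(h-t)\,dt,\\
K(h)&=m\int_0^he^{t/p_D}\,\tau(h-t)\,dt .
\end{aligned}
$$
Their transforms are $L/(\lambda+1)$, $L/[(\lambda+1)(\lambda p_D-1)]$ and $mp_DL/(\lambda p_D-1)$, respectively. Comparison with Eq. (3) and uniqueness of the Laplace transform yield
$$\oint f_C^2\,dt=\alpha nV,\qquad\oint f_T^2\,dt=\alpha lV,\qquad p_D\oint\frac{\dot C}D\,dt=K. \tag{5}$$

## 3. Pattern formation below the Turing threshold

### 3.1 Stability analysis

Every uniform solution inside the simplex, other than the equilibrium, is an oscillation $U_h$. We therefore examine the stability of these oscillations. Diffusion is known to destabilize certain limit cycles [16], notably those close to a homoclinic loop [17,18], and related questions have been studied for Hamiltonian networks [19]. Here the orbits form a neutral family bounded by a heteroclinic cycle, and we obtain a conclusion without genericity assumptions.

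A perturbation with wavenumber $k$ obeys
$$\dot\xi=\big[F'(U_h(t))-\mu\mathsf D\big]\xi,\qquad\mu=k^2 .$$
Let $\Delta(\mu)$ be the trace of its monodromy matrix.

At $\mu=0$, a fundamental matrix is $\Phi=(\dot U_h,\partial_hU_h)$. Differentiating $U_h(\tau(h))=U_h(0)$ with respect to $h$ shows that the monodromy in this basis is
$$\mathsf N=\begin{pmatrix}1&-\tau'\\0&1\end{pmatrix}.$$
By Liouville's formula, the determinant of the monodromy for general $\mu$ is then $e^{-(a+b)\mu\tau}$. Variation of constants gives
$$\Delta'(0)=-\mathrm{tr}\Big(\mathsf N\oint\Phi^{-1}\mathsf D\Phi\,dt\Big).$$
The second row of $\Phi^{-1}$ is $\nabla H$, because $\nabla H\cdot\dot U_h=0$ and $\nabla H\cdot\partial_hU_h=1$. Moreover $\partial_CH=p_D/D-p_C/C$, so Eq. (5) gives
$$\oint\nabla H\cdot\mathsf D\dot U_h\,dt=(a-b)\oint\partial_CH\,\dot C\,dt=(a-b)K .$$
Consequently
$$\Delta'(0)=-(a+b)\tau+(a-b)\tau'K. \tag{6}$$

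Suppose first that $a>b$. The characteristic polynomial of the monodromy, evaluated at $1$, equals
$$1-\Delta(\mu)+e^{-(a+b)\mu\tau}=-(a-b)\tau'K\mu+O(\mu^2).$$
This is negative for small $\mu>0$, so there is a real multiplier larger than one.

Now let $a\ne b$ be arbitrary. Since $K\ge m\tau_0p_D(e^{h/p_D}-1)$, Eqs. (4) and (6) show that $|\Delta'(0)|$ grows exponentially with $h$. We show that this is incompatible with stability.

The function $\Delta$ is entire, and $F'$ is bounded on the simplex. Gronwall's inequality thus gives $|\Delta(\mu)|\le2e^{c_1\tau}$ for complex $|\mu|\le2$, with $c_1$ independent of $h$. By Cauchy's estimates, the Taylor polynomial of $\Delta$ of degree $N=\lceil1+c_1\tau/\log2\rceil$ differs from $\Delta$ by at most one on $[0,1]$.

If no multiplier had modulus above one for $\mu\in[0,1]$, then $|\Delta|\le2$ there, and the polynomial would be bounded by $3$. Markov's inequality states that a polynomial $\mathcal P$ of degree $N$ obeys $\max|\mathcal P'|\le2N^2\max|\mathcal P|$ on $[0,1]$ [20]. It would give $|\Delta'(0)|\le6N^2=O(h^2)$, which is false for large $h$.

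Finally, suppose that $a=b$. Both multipliers equal $e^{-a\mu\tau}$, and the eigenvalues at equilibrium have real part $-a\mu$. On a periodic cell, the usual convexity identity
$$\frac d{dt}\int H=-a\int\sum_j\partial_jU\cdot H''\,\partial_jU$$
forces every steady or time-periodic solution to be uniform. We have proved the following.

**Result 1.** *Diffusion makes some uniform solution linearly unstable if and only if $D_T\ne D_C$. If $D_T\neq D_C$, every oscillation with sufficiently large $h$ is unstable on an open set of wavenumbers. If $D_T<D_C$, every oscillation is unstable to all sufficiently long waves. If $D_T=D_C$, there are no patterns.*

### 3.2 Travelling waves

An instability may produce only a transient, so we next look for structures that persist. Following the long-wave approach of Kopell and Howard [21], we seek solutions $U(t-x/c)$ with large speed $c$. They satisfy
$$U'=F(U)+\epsilon\,\mathsf DU'',\qquad\epsilon=c^{-2}. \tag{7}$$

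With $\Pi=U'$, this becomes $\epsilon\Pi'=\mathsf D^{-1}(\Pi-F(U))$. The manifold $\Pi=F(U)$ has normal eigenvalues $1/a$ and $1/b$, and is thus normally hyperbolic. We apply Fenichel's theorem [22] over a compact annulus $0<h_1\le H\le h_2$. For small $\epsilon$, it provides a locally invariant graph, $C^r$ in $(U,\epsilon)$ for any fixed $r$, that contains every orbit remaining nearby for all time. The invariance equation gives its expansion,
$$\Pi=F+\epsilon\,\mathsf DF'F+O(\epsilon^2).$$
The return map of the planar flow on this graph is therefore
$$h\mapsto h+\epsilon\oint\nabla H\cdot\mathsf D\ddot U_h\,dt+O(\epsilon^2)=h-\epsilon M(h)+O(\epsilon^2), \tag{8}$$
with an error controlled in $C^1$. Here
$$M(h)=\oint\dot U_h\cdot H''\,\mathsf D\dot U_h\,dt$$
is the Pontryagin–Melnikov integral, obtained by integration by parts.

To evaluate it, note that $H''$ is the sum of $\mathrm{diag}(p_C/C^2,p_T/T^2)$ and the matrix whose entries all equal $p_D/D^2$. Since $\dot C+\dot T=-Df_D$,
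$$
\begin{aligned}
M={}&a\oint\Big(p_Cf_C^2+\gamma p_DCf_D-\alpha p_D\frac{CTf_D}D\Big)dt\\
&+b\oint\Big(p_Tf_T^2-\beta p_DTf_D+\alpha p_D\frac{CTf_D}D\Big)dt .
\end{aligned}
$$
By Eq. (3), the transforms of these two integrals are
$$\frac{mp_DL}{\lambda+1}\Big(s\mp\frac{\gamma-\beta}{\lambda p_D-1}\Big),$$
with the upper sign for the first. Hence
$$M=mp_D\big[s(a+b)V-(b-a)(\beta-\gamma)W\big]. \tag{9}$$

The zeros of $M$ are governed by the ratio $W/V$. Since $V'=\tau-V>0$, we have $W/V\le e^{h/p_D}-1$, so the ratio tends to zero with $h$. It diverges as $h\to\infty$, because $W$ grows exponentially while $V\le\tau=O(1+h)$.

The ratio is also strictly increasing. Indeed, Eq. (2) and the value of $E[CT]$ give
$$V(h)=\frac1{sp_Cp_T}\iint\mathbf 1_{\{H\le h\}}\,CT\,dz_1dz_2 .$$
The integrand is log-concave in $(z_1,z_2,h)$, since $H$ is convex and $\log C$ and $\log T$ are concave in $z$. Marginals of log-concave functions are log-concave [23], so $V'/V$ is nonincreasing. Thus $V'(r)\ge V(r)V'(h)/V(h)$ for $r<h$. The inequality is strict near $r=0$, where $V(0)=0$ and $V'(0)=\tau_0$. Inserting it in
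$$W'(h)=\frac1{p_D}\int_0^he^{t/p_D}V'(h-t)\,dt$$
yields $W'>WV'/V$, as claimed.

It follows that $M$ has exactly one positive zero, which is simple, when $(b-a)(\beta-\gamma)>0$. The implicit function theorem then gives a fixed point of the map (8) for all small $\epsilon$, and hence a periodic wave. In all other cases $M>0$.

The graph captures every periodic wave in the annulus. Such a wave satisfies, component by component,
$$\Pi_i(t)=\int_0^\infty e^{-\sigma}F_i\big(U(t+\epsilon\mathsf D_{ii}\sigma)\big)\,d\sigma .$$
Thus $\Pi$ is bounded independently of $\epsilon$, and then $\Pi=F(U)+O(\epsilon)$. The wave therefore lies on the graph, constructed over a slightly larger annulus, and gives a fixed point of the map (8).

**Result 2.** *If $(D_T-D_C)(\beta-\gamma)>0$, a periodic travelling pattern exists at every sufficiently large speed $c$. As $c\to\infty$, its profile tends to $U_{h_*}$, where $h_*$ is the unique root of*
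$$\frac{W(h_*)}{V(h_*)}=\frac{s(D_T+D_C)}{(D_T-D_C)(\beta-\gamma)} .$$
*Otherwise, no fixed annulus $0<h_1\le H\le h_2$ contains periodic waves of arbitrarily large speed.*

Whenever $\beta\ne\gamma$, patterns thus exist at diffusion ratios arbitrarily close to one. By Result 1 this is optimal. For the rates $(\alpha,\beta,\gamma)=(0.2,0.5,1)$ of Ref. [12], waves exist throughout the region $D_T<D_C$, in which only decaying transients had been observed.

### 3.3 Steady patterns

Even for steady patterns, $d_m$ is not the threshold of existence. Setting $C=p_C(1+u)$ and $T=p_T(1+v)$, the steady equations read
$$a\nabla^2u+(1+u)(mu+nv)=0,\qquad b\nabla^2v-(1+v)(lu+mv)=0. \tag{10}$$
With $P=ak^2$ and $Q=bk^2$, their linearization has the matrix
$$\begin{pmatrix}m-P&n\\-l&-m-Q\end{pmatrix},$$
whose determinant is $PQ-m(Q-P)+\alpha m$.

At $d=d_m$ this determinant has a double root in $k^2$, denoted $k_c^2$. There $PQ=\alpha m$ and $Q-P=2\alpha$, which imply $(m-P)Q=(m+Q)P$. The right and left null vectors are then $(1,-\rho)$ and $(Q\rho,P)$, where
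$$\rho=\frac{m-P}n=\frac l{m+Q}>0,\qquad\rho^2=\frac{lP}{nQ}. \tag{11}$$

Fix $a$ and let $b_m=d_ma$. Choose three vectors $\mathbf k_j$ of length $k_c$ with zero sum. We work with $C^{2,1/2}$ functions having the periodicity and hexagonal symmetry of $\phi=\sum_j\cos(\mathbf k_j\cdot\mathbf x)$. On this space the linearization is Fredholm of index zero, with kernel spanned by $(1,-\rho)\phi$.

Its derivative with respect to $b$ sends this vector to $(0,k_c^2\rho\phi)$. The projection of the latter on the left null vector is nonzero, so it lies outside the range. These are the hypotheses of the Crandall–Rabinowitz theorem [24], which gives a smooth branch of solutions
$$(u,v)=\varepsilon(1,-\rho)\phi+O(\varepsilon^2),\qquad b=b_m+b_1\varepsilon+O(\varepsilon^2).$$

The quadratic terms of Eq. (10), evaluated on the kernel vector, are $(P,Q\rho^2)\phi^2$. Projection at order $\varepsilon^2$ gives
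$$b_1Pk_c^2\rho\,\langle\phi^2\rangle+PQ\rho(1+\rho)\langle\phi^3\rangle=0,$$
where brackets denote spatial means. Since $\langle\phi^2\rangle=\langle\phi^3\rangle=3/2$, we find $b_1=-b_m(1+\rho)<0$.

**Result 3.** *For all predation rates, steady hexagonal patterns exist for every $d\neq d_m$ sufficiently close to $d_m$, including $d<d_m$.*

## 4. Dominance of strategies

### 4.1 Population fractions of a pattern

We measure cooperation by $\overline C+\overline T=1-\overline D$, where a bar denotes the mean over space and time. For any pattern, define
$$A=a\,\overline{|\nabla\log C|^2},\qquad B=b\,\overline{|\nabla\log T|^2}.$$
We divide Eqs. (1) by $C$ and $T$ and average, as is customary for replicator equations [25]. Integration by parts gives
$$\alpha\overline T-\gamma\overline D=-A,\qquad\beta\overline D-\alpha\overline C=-B .$$
Together with $\overline C+\overline T+\overline D=1$, these relations determine all three means:
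$$
\begin{aligned}
\overline C&=p_C+\frac{\beta A+(\alpha+\gamma)B}{\alpha s},\\
\overline T&=p_T-\frac{(\alpha+\beta)A+\gamma B}{\alpha s},\\
\overline D&=p_D+\frac{A-B}s .
\end{aligned}\tag{12}
$$
Uniform oscillations have $A=B=0$, so $p_D$ is the well-mixed reference value in all cases.

The sign of $A-B$ can be found for both families of Section 3. For the travelling waves, $\partial_x\log C=-c^{-1}(f_C+O(\epsilon))$, and likewise for $T$. Equations (5) and (12) then give
$$\overline D=p_D\Big[1+\frac{V(h_*)}{\tau(h_*)}\,\frac{an-bl}{c^2}+O(c^{-4})\Big]. \tag{13}$$
If $\beta>\gamma$, these waves have $b>a$, and $l>n$, so that $an-bl<0$. If $\beta<\gamma$, all three inequalities are reversed.

Next, consider any sequence of steady patterns on a fixed periodic cell, with $a$ fixed, $d\to d_m$ and $(u,v)\to0$ uniformly. After division by the supremum norm, elliptic estimates give a subsequence that converges in $C^1$ to a nonzero solution of the linearized problem. This limit has the form $(1,-\rho)\phi$, with $\nabla^2\phi=-k_c^2\phi$. By Eq. (11),
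$$\frac AB\longrightarrow\frac P{Q\rho^2}=\frac nl=\frac{\gamma(\alpha+\gamma)}{\beta(\alpha+\beta)} .$$
The limit does not depend on the subsequence or on the planform.

**Result 4.** *Every pattern has more ALLC and less TFT than the well-mixed population, and it increases cooperation if and only if $B>A$. The fast waves of Result 2 and all small steady patterns near $d_m$ increase cooperation if $\beta>\gamma$, and decrease it if $\beta<\gamma$.*

The rates estimated in Ref. [12] at low error rates satisfy $\beta\le\gamma$. When the inequality is strict, any gain from steady patterns must therefore arise away from the Turing bifurcation.

### 4.2 Suppression of defectors

We now construct patterns with a gain of order one. We work in one dimension, with $b=1$ and $a=\delta^2$ small. Define
$$\kappa(T)=1-\frac{\alpha+\gamma}\gamma T,\qquad G(T)=\alpha T\Big(1-\frac T{p_T}\Big),$$
and let $\kappa_1=-(\alpha+\gamma)/\gamma$ be the slope of $\kappa$. With $C=\kappa(T)+\eta$ we have $f_C=\gamma\eta$, and the steady equations become
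$$T''=G(T)+(\alpha+\beta)T\eta,\qquad\delta^2(\kappa_1T''+\eta'')+\gamma(\kappa+\eta)\eta=0 .$$
The substitution
$$\eta=\delta^2\Big(Y-\frac{\kappa_1G(T)}{\gamma\kappa(T)}\Big)$$
cancels the leading forcing term in the second equation. It leaves
$$T''=G(T)+\delta^2R_1,\qquad\delta^2Y''=-\gamma\kappa(T)Y+\delta^2R_2, \tag{14}$$
where $R_1$ and $R_2$ are smooth functions of $(T,T',Y,\delta)$ wherever $\kappa>0$.

At $\delta=0$, the first equation becomes
$$q''=\alpha q(1-q),\qquad T=p_Tq. \tag{15}$$
Choose a number $q_0$ with
$$1<q_0<\min\Big\{\frac32,\ \frac s{\alpha+\gamma}\Big\}. \tag{16}$$
The solution with $q(0)=q_0$ and $q'(0)=0$ is positive and periodic, with maximum $q_0$ and half-period $\ell_0$. The upper bound in Eq. (16) ensures that $\kappa>0$ along it.

We solve Eqs. (14) with $T(0)=p_Tq_0$, $T'(0)=0$, $Y(0)=1$ and $Y'(0)=0$. The aim is to tune $\delta$ so that $T'$ and $Y'$ vanish together a second time. Put $Z=\delta Y'$ and $\mathcal E=Z^2+\gamma\kappa Y^2$. Then
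$$\mathcal E'=\gamma\kappa_1T'Y^2+2\delta ZR_2 .$$

Fix a compact neighborhood of the limiting orbit on which $\kappa>0$, and a large constant $Y_{\max}$. Consider the part of $[0,\ell_0+1]$ on which $(T,T')$ has stayed in this neighborhood and $|Y|\le Y_{\max}$. There, $(T,T')$ is within $O(\delta^2)$ of the limiting solution, and
$$|\mathcal E'|\le c_2\mathcal E+O(\delta)\sqrt{\mathcal E},$$
with $c_2$ independent of $Y_{\max}$. For small $\delta$, Gronwall's inequality confines $\mathcal E$ between two positive constants that are also independent of $Y_{\max}$. Taking $Y_{\max}$ large enough, neither constraint is ever reached, and the estimates hold on all of $[0,\ell_0+1]$.

Since $q''(\ell_0)>0$, the derivative $T'$ has a unique zero $\ell(\delta)$ near $\ell_0$. It is simple, depends continuously on $\delta>0$, and tends to $\ell_0$. Write $(Y,Z)=r(\cos\theta,-\sin\theta)$ with $\theta(0)=0$, which is possible because $\mathcal E>0$. Then
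$$\delta\theta'=\frac{Z^2+\gamma\kappa Y^2-\delta^2YR_2}{Y^2+Z^2}$$
is bounded below by a positive constant. Hence $\theta(\ell(\delta))$ is continuous in $\delta$ and diverges as $\delta\to0$. It must equal a multiple of $\pi$ along a sequence $\delta_j\to0$.

For these values, $T'=Y'=0$ at both ends of $[0,\ell(\delta_j)]$, and so $C'=0$ there too. Even reflection produces a periodic steady solution. Uniformly in $x$,
$$T\to p_Tq,\qquad C\to\kappa(p_Tq),\qquad D\to p_Dq,$$
so all three fractions are positive for large $j$.

Dividing Eq. (15) by $q$ and averaging gives
$$\overline q=1-\alpha^{-1}\,\overline{(q'/q)^2}<1 .$$
If $2\beta\ge\alpha+\gamma$, then $s/(\alpha+\gamma)\ge3/2$, and Eq. (16) allows $q_0\to3/2$. The orbit then approaches the homoclinic solution $\frac32\,\mathrm{sech}^2(\sqrt\alpha\,x/2)$. The fraction of each period spent outside any neighborhood of $q=0$ tends to zero, so $\overline q\to0$.

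**Result 5.** *For all $\alpha,\beta,\gamma>0$ and every $q_0$ satisfying Eq. (16), there are diffusion ratios $d_j\to\infty$ and steady striped patterns with $\overline D\to p_D\overline q<p_D$. If $2\beta\ge\alpha+\gamma$, the infimum of $\overline D$ over steady patterns and diffusion ratios is zero.*

In the latter range the well-mixed defector fraction can be as large as $2/3$. The patterns consist of widely separated bands of TFT and ALLD in a population made almost entirely of ALLC.

## 5. Diffusion by interchange

In the automaton of Ref. [12], players move by exchanging places, which Eq. (1) does not describe exactly. Label ALLC, TFT and ALLD by $1,2,3$, and let neighbors of types $i$ and $j$ swap at a rate $w_{ij}=w_{ji}>0$. Factorizing pair probabilities and taking the continuum limit leads to the MF equations
$$\partial_tU_i=U_i\sum_jS_{ij}U_j+\sum_{j\ne i}w_{ij}\big(U_j\nabla^2U_i-U_i\nabla^2U_j\big),\qquad\sum_iU_i=1. \tag{17}$$
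Here $S$ is antisymmetric, with $(S_{23},S_{31},S_{12})=(\beta,\gamma,\alpha)$. The transport term is the cross-diffusion operator studied in Ref. [26].

A Fourier mode $\xi$ about the equilibrium has $\sum_i\xi_i=0$. By antisymmetry of $S$, it obeys
$$\frac d{dt}\sum_i\frac{|\xi_i|^2}{p_i}=-2k^2\sum_{i<j}w_{ij}p_ip_j\Big|\frac{\xi_i}{p_i}-\frac{\xi_j}{p_j}\Big|^2 .$$
The right side is negative definite for $k\neq0$, so there is no Turing instability.

Steady patterns of finite amplitude can be excluded as well. Consider a positive, smooth, periodic steady solution, and put $\chi_i=\nabla^2U_i/U_i$. Equation (17) states that the antisymmetric matrix with entries $S_{ij}+w_{ij}(\chi_i-\chi_j)$ annihilates $(U_1,U_2,U_3)$. Its entries in positions $23$, $31$ and $12$ are therefore $\omega U_1$, $\omega U_2$ and $\omega U_3$, for some function $\omega$. For cyclic $(i,j,k)$, with $\sigma_i=1/w_{jk}$, this reads
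$$\chi_j-\chi_k=\sigma_i(\omega U_i-sp_i).$$

We now make the projective change of variables
$$N=\sum_i\sigma_iU_i,\qquad N_*=\sum_i\sigma_ip_i,\qquad y_i=\frac{\sigma_iU_i}N,\qquad y_i^*=\frac{\sigma_ip_i}{N_*}.$$
Summing the three relations gives $\omega=sN_*/N$. The quantities
$$\Omega_i=\frac{\nabla\cdot(N^2\nabla y_i)}{N^2y_i}=\chi_i-\frac{\nabla^2N}N$$
then satisfy $\Omega_j-\Omega_k=sN_*(y_i-y_i^*)$. Multiplying by $\Omega_i$ and summing cyclically gives $\sum_i(y_i-y_i^*)\Omega_i=0$.

Since $\sum_iy_i=1$, we also have $\sum_iy_i\Omega_i=0$. Hence $\sum_iy_i^*\Omega_i=0$. Multiplying by $N^2$ and integrating over a periodic cell,
$$\int N^2\sum_iy_i^*\,|\nabla\log y_i|^2=0 .$$
The $y_i$ are thus constant, and so are the $U_i$.

**Result 6.** *For all predation rates and positive interchange rates, and in every dimension, Eq. (17) has neither a Turing instability nor a steady pattern.*

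The steady patterns of Eq. (1) therefore depend on its particular transport law, in which defectors fill whatever space the other two strategies leave. They have no counterpart in the MF description of interchange.

## 6. Conclusion

We have examined pattern formation in the MF model of the noisy IPD beyond the linear stability of its equilibrium. Any difference between the two diffusion coefficients destabilizes some uniform oscillations. Travelling patterns exist for every difference whose sign is that of $\beta-\gamma$, and steady patterns exist below the Turing threshold (Section 3). The effect of a pattern on cooperation obeys an exact balance. Its sign is set by $\beta-\gamma$ for fast waves and near the Turing bifurcation, while suitable patterns far from the bifurcation favor cooperation for all rates and can nearly eliminate defectors (Section 4). Interchange, by contrast, produces no steady pattern at the MF level (Section 5).

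Several questions remain. We have not determined which patterns attract typical initial conditions. The sign change of $M$ suggests that the fast waves are unstable, and we make no stability claim for the steady solutions. We do not know whether patterns exist at ratios near one when $(D_T-D_C)(\beta-\gamma)\le0$, or whether $\overline D$ can approach zero when $2\beta<\alpha+\gamma$. Finally, our results concern the MF equations only. Result 6 indicates that the large structures of the automaton call for an explanation other than a Turing instability, such as fluctuations, correlations or time-dependent waves.
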